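# Dimension-free gradient bounds and Hörmander's theorem for heat kernel measures on nilpotent groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the H.-Q. Li inequality $|\nabla P_tf|\le K\,P_t|\nabla f|$ on nilpotent Lie groups with a constant that depends only on the dimension of the commutator subalgebra, and not on the number of generators or on the metric. We apply this to infinite-dimensional nilpotent groups of any step with finite-dimensional commutator. Every hypoelliptic heat kernel measure on such a group satisfies a logarithmic Sobolev inequality, a Cameron–Martin dichotomy, and integration by parts formulae of all orders. It is also equivalent to a Gauss–Haar measure, which answers a question of Eldredge, Gordina, Le Donne and Li. The hypothesis on the commutator cannot be dropped.

## 1. Introduction

### Known results

Driver and Gordina [DG] introduced infinite-dimensional Heisenberg-like groups and proved quasi-invariance and a logarithmic Sobolev inequality for their *elliptic* heat kernel measures. They raised the hypoelliptic and higher-step cases in [DG, §9]. Dobbs and Melcher [DoM] proved that the elliptic measures are smooth, in the sense that integration by parts holds to all orders. The best results since then are as follows.

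* **Higher step, elliptic.** Melcher [M1, M2] proved quasi-invariance and a logarithmic Sobolev inequality.
* **Step two, hypoelliptic.** Baudoin, Gordina and Melcher [BGM] proved quasi-invariance. Driver, Eldredge and Melcher [DEM] proved smoothness and equivalence to a product of Gaussian and Lebesgue measure. Phillips [P] studies infinite-dimensional centers. In higher step, absolute continuity with respect to such Gauss–Haar measures is stated as unknown in [EGLL, §1].
* **Dimension-free hypoelliptic inequalities.** Gordina and Luo [GL] proved the logarithmic Sobolev inequality for Heisenberg groups with one-dimensional center. Zhang [Z] and Baudoin, Gordina and Sarkar [BGS] treat groups obtained from fixed ones by products and quotients.
* **Finite dimensions.** After work of Driver and Melcher [DrM], Li [L] proved $|\nabla P_tf|\le KP_t|\nabla f|$ on the Heisenberg group; see also [BBBC, E]. Baudoin and Yang [BY] recently proved it on all Lie groups of polynomial growth. On Carnot groups their constant depends on the homogeneous dimension. Their proof uses volume doubling, which is lost in infinite dimensions.

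### New results

Let $G$ be a connected nilpotent Lie group with identity $o$ and Lie algebra $\mathfrak g$. Let $H\subset\mathfrak g$ be a subspace that generates $\mathfrak g$, with any inner product and an orthonormal basis $(e_i)$. Write $\tilde h$ and $\hat h$ for the left- and right-invariant vector fields of $h$. Put
$$\nabla f=\sum_i(\tilde e_if)e_i,\qquad P_t=\exp\Big(\tfrac t2\sum_i\tilde e_i^{\,2}\Big),\qquad P_tf(u)=\int f(uw)\,\mu_t(dw).$$

**Theorem A.** *For all $N\ge0$ and $l\ge1$ there are constants $K_N$ and $C_{N,l}$ such that the following hold for all $t>0$ whenever $\dim[\mathfrak g,\mathfrak g]\le N$. For bounded smooth $f$,*
$$|\nabla P_tf|\le K_N\,P_t|\nabla f|.\tag{1}$$
*For bounded Borel $f$, unit vectors $h_1,\dots,h_l\in H$, $p\ge2$ and $p'=p/(p-1)$,*
$$|\tilde h_1\cdots\tilde h_lP_tf|\le C_{N,l}\,(p/t)^{l/2}\,\big(P_t|f|^{p'}\big)^{1/p'}.\tag{2}$$

Now let $\mathfrak g$ be a separable nilpotent Banach Lie algebra such that $\mathfrak v=[\mathfrak g,\mathfrak g]$ has finite dimension $N$. Let $G$ be $\mathfrak g$ with the Baker–Campbell–Hausdorff product. Let $B$ be a Brownian motion in $\mathfrak g$, possibly degenerate, with Cameron–Martin space $H$. Let $\mathfrak h$ be the Lie algebra generated by $H$.

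We assume Hörmander's condition $\mathfrak h=H+\mathfrak v$. This is no restriction, since it holds after replacing $\mathfrak g$ by the closure of $\mathfrak h$. Let $\mu_t$ be the law at time $t$ of the Brownian motion on $G$ driven by $B$ (see §7). For $u\in\mathfrak h$ put
$$d(u)=\inf\Big\{\sum|h_i|:\ u=h_1\cdots h_k,\ h_i\in H\Big\}.$$
This is finite by Chow's theorem. Let $\mathcal F$ be the class of Fréchet smooth functions that grow at most polynomially, together with each of their derivatives.

**Theorem B.** *Let $t>0$ and $K=K_N$.*

1. *For $f\in\mathcal F$, inequality (1) holds, and $\operatorname{Ent}_{\mu_t}(f^2)\le2K^2t\int|\nabla f|^2d\mu_t$.*
2. *The left and right translates of $\mu_t$ by $u$ are equivalent to $\mu_t$ if $u\in\mathfrak h$, and singular to $\mu_t$ otherwise. In the first case their densities have $L^p(\mu_t)$ norm at most $\exp\big((p-1)K^2d(u)^2/2t\big)$ for $1<p<\infty$.*
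3. *Let $W$ be a closed complement of $\mathfrak v$. Then $\mu_t$ is equivalent to the product of the law of the $W$-component of $B_t$ and Lebesgue measure on $\mathfrak v$.*
4. *For $h_1,\dots,h_l\in\mathfrak h$ there is $\Psi\in\bigcap_{p<\infty}L^p(\mu_t)$ with*
$$\int\hat h_1\cdots\hat h_lf\,d\mu_t=\int f\Psi\,d\mu_t\qquad(f\in\mathcal F).$$
*If all $h_i\in H$, then $\|\Psi\|_p\le C_{N,l}(p/t)^{l/2}\prod|h_i|$ for $p\ge2$. The same holds for left-invariant fields.*

To my knowledge, part 1 is new already for general Heisenberg-like groups, and parts 2–4 are new for hypoelliptic measures in step three and higher. The growth $p^{l/2}$ in part 4 is that of Hermite polynomials of degree $l$.

**Proposition C.** *(a) Necessarily $K_N\ge\sqrt{2N/5}$. (b) There is a step-two Hilbert Lie group with infinite-dimensional commutator and a hypoelliptic heat kernel measure on it that is singular to its left translate by an element of $H$.*

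### Method

In infinite dimensions $\mu_s$ and $\mu_t$ are mutually singular for $s\ne t$, so there is no parabolic Harnack inequality. We replace it by an *exchange lemma* (§4), which moves time from one increment of the Brownian path to another while keeping the total time and the endpoint fixed. A martingale argument (§6) turns this into Gaussian isoperimetry and then into (1).

Several ideas have precedents. Lemma 1 uses a Lie algebra version of a theorem of P. Hall [H]. Conditional Gaussianity of the central variable is used in [DEM]. The averaging over increments in §5 resembles Kesten's pattern argument [K], and the stopping argument in §6 is in the spirit of Eldan and Gross [EG].

## 2. Reduction to model groups

Until §7 all groups are finite-dimensional, and $p_t$ is the density of $\mu_t$.

Let $H=E\oplus Y$ be an orthogonal splitting, and let $F$ be the free nilpotent group of step $N+1$ generated by $E$. We use exponential coordinates $g^i$ of degrees $d_i$ on $F$. We put $|g|=\max_i|g^i|^{1/d_i}$ and write $\bar g\in E$ for the first layer of $g$.

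Let $\omega=(\omega_\alpha):H\times H\to\mathbb R^m$ be bilinear and skew, with $\omega(E,E)=0$. Define $\Omega_\lambda$ by $\langle\Omega_\lambda x,x'\rangle=\lambda\cdot\omega(x,x')$. Write $\Omega_\alpha$ for the operator of $\omega_\alpha$, and $\varepsilon_\alpha=\|\Omega_\alpha\|$ for its operator norm. We require
$$\|\Omega_\lambda\|_{HS}=|\lambda|,\qquad m\|\Omega_\lambda\|^2\ge\sum_\alpha\varepsilon_\alpha^2\lambda_\alpha^2\qquad(\lambda\in\mathbb R^m).\tag{3}$$
The associated *model group* is $\mathbb G=F\times Y\times\mathbb R^m$, with product
$$(g,y,z)(g',y',z')=\big(gg',\,y+y',\,z+z'+\tfrac12\omega(x,x')\big),\qquad x=\bar g+y,\quad x'=\bar g'+y'.$$
It is a Carnot group with first layer $H$.

**Lemma 1.** *Let $G,H$ be as in Theorem A and let $h_1,\dots,h_l\in H$. There is a model group with $h_i\in E$, $\dim E\le l+N^2+N^3$ and $m\le N$, and a homomorphism $\pi:\mathbb G\to G$ whose differential is the identity on $H$.*

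*Proof.* Put $\mathfrak v=[\mathfrak g,\mathfrak g]$. Its centralizer $\mathfrak c$ has codimension at most $N^2$. Let $(w_i)$ be a basis of a complement of $\mathfrak c$. Then
$$\mathfrak y=\{y\in\mathfrak c:[w_i,y]=0\text{ for all }i\}$$
has codimension at most $N^2+N^3$. For $y\in\mathfrak y$, the Jacobi identity shows that $[a,[b,y]]$ is symmetric in $a,b$. It vanishes for $a\in\mathfrak c$, hence for $b\in\mathfrak c$, and it vanishes for $b=w_i$. So it vanishes identically, and $[\mathfrak g,\mathfrak y]$ is central.

Let $E$ be spanned by the $h_i$ and the orthogonal complement of $H\cap\mathfrak y$ in $H$. Then $Y=E^\perp\subset\mathfrak y$. Put $\omega(x,x')=[x,x']-[x_E,x'_E]$. Its values span a central subspace $Z\subset\mathfrak v$, of some dimension $m\le N$.

On $Z^*$, the map $\lambda\mapsto\|\Omega_\lambda\|_{HS}$ is a Euclidean norm. By John's theorem there is another Euclidean norm with $|\lambda|_J\le\|\Omega_\lambda\|\le\sqrt m\,|\lambda|_J$. A basis that is orthonormal for the first norm and orthogonal for the second gives (3).

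The step of $\mathfrak g$ is at most $N+1$, so the inclusion of $E$ extends to a homomorphism $\pi_F$ on the Lie algebra $\mathfrak f$ of $F$. Since $Y$ commutes with $\mathfrak v$ and $Z$ is central, $(A,y,z)\mapsto\pi_FA+y+z$ is a Lie algebra homomorphism. It integrates to $\pi$. ∎

For given $N$ and $l$ only finitely many pairs $(F,m)$ occur. **From now on, constants $c,C>0$ depend only on $N$, $l$ and any indicated parameters. They never depend on $Y$ or $\omega$.**

Let $\Pi$ be the orthogonal projection onto $Y$. Since $\omega(E,E)=0$, we have $\Omega_\lambda=\Pi\Omega_\lambda+(1-\Pi)\Omega_\lambda\Pi$. Skew-symmetry then gives
$$\|\Pi\Omega_\lambda\|_{HS}^2\ge\tfrac12|\lambda|^2,\qquad\|\Pi\Omega_\lambda\|\ge\tfrac12\|\Omega_\lambda\|.\tag{4}$$
Note that $0<\varepsilon_\alpha\le1$. We use the notation
$$|x|_\omega^2=\sum_\alpha|\Omega_\alpha x|^2,\qquad\sigma_\alpha(r)=1+\varepsilon_\alpha r.$$
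A standard Gaussian vector $\xi$ in $H$ has $\mathbb E|\xi|_\omega^2=m$, whatever the dimension of $H$.

## 3. Heat kernel bounds on model groups

Let $\gamma_t$ denote the centered Gaussian density of covariance $t\,\mathrm{Id}$ on any Euclidean space. Write $p_t(g,y,z)=\gamma_t(y)\,q_t(g,y,z)$ and $q=q_1$. Define
$$I(g,y,z)=|g|^2+\sum_\alpha\frac{z_\alpha^2}{1+|\Omega_\alpha y|^2+\varepsilon_\alpha|z_\alpha|}.$$

Let $(\mathsf g_t,B_t^Y,\mathsf z_t)$ be the Brownian motion on $\mathbb G$ driven by $B=B^E+B^Y$, so that $\mathsf z_t=\frac12\int_0^t\omega(B,dB)$. We use two classical facts about the fixed group $F$.

* Its heat kernel $p_t^F$ has two-sided Gaussian bounds [VSC, Ch. IV]. In particular $p^F_{1/2}(g)\ge ce^{-C|g|^2}$, and $\mathbb P(|\mathsf g_t|\ge r)\le Ce^{-cr^2}$ for $t\le1$.
* The determinant of the Malliavin matrix $\Gamma_F$ of $\mathsf g_1$ has all inverse moments [KS].

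Put $\xi_j=\sqrt2\int_0^1\sin(2\pi jt)\,dB_t$ and $\eta_j=\sqrt2\int_0^1\cos(2\pi jt)\,dB_t$. These vectors and $B_1$ are independent standard Gaussians in $H$, and Lévy's expansion reads
$$\mathsf z_1=\sum_{j\ge1}\frac1{2\pi j}\,\omega\big(\eta_j-\sqrt2B_1,\ \xi_j\big).\tag{5}$$
Given $B^E$, $B_1$ and the $\xi_j$, this is a Gaussian vector with covariance $\Sigma=\Sigma_0$, where
$$\langle\Sigma_n\lambda,\lambda\rangle=\sum_{j>n}(2\pi j)^{-2}|\Pi\Omega_\lambda\xi_j|^2.$$

Let $|\lambda|=1$. Diagonalizing and using (4) gives $\mathbb E\exp(-s|\Pi\Omega_\lambda\xi_j|^2)\le(1+s)^{-1/2}$. Hence $\mathbb P(|\Pi\Omega_\lambda\xi_j|^2\le\delta)\le e\sqrt\delta$. By independence, $\mathbb P(\langle\Sigma_n\lambda,\lambda\rangle\le\delta)\le C_{n,k}\delta^k$ for every $k$. The moments of $\operatorname{tr}\Sigma$ are uniformly bounded, so the usual net argument on the sphere [Nu, Lemma 2.3.1] gives
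$$\mathbb E\|\Sigma_n^{-1}\|^k\le C_{n,k}.\tag{6}$$

**Lemma 2.** *For every partial derivative $\partial^{\mathbf k}$ in the variables $(g,z)$ and every unit vector $v\in Y$,*
$$|\partial^{\mathbf k}q|\le C_{\mathbf k}(1+|y|_\omega)^{C_{\mathbf k}}e^{-cI},\qquad|\partial_vq|\le C(1+|y|_\omega)^C.$$

*Proof.* For fixed $y$, $q$ is the density of $V=(\mathsf g_1,\mathsf z_1)$, with $B_1$ replaced by $B_1^E+y$ in (5). The coordinates of $V$ lie in a sum of Wiener chaoses of bounded order. Their $L^2$ norms, and hence each of their Malliavin–Sobolev norms, are at most $C(1+|y|_\omega)$.

The Malliavin matrix $\Gamma$ of $V$ has upper left block $\Gamma_F$. The derivatives in the variables $\Pi\eta_j$ contribute the summand $\operatorname{diag}(0,\Sigma)$. Taking a Schur complement gives $\det\Gamma\ge\det\Gamma_F\det\Sigma$. By (6), each inverse moment of $\det\Gamma$ is uniformly bounded.

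Malliavin's integration by parts formula [Nu, §2.1] now gives the following. For a smooth functional $\Phi$, the measure $\mathbb E[\Phi;V\in dw]$ has a smooth density $q_\Phi$ with
$$|\partial^{\mathbf k}q_\Phi(w)|\le A\ \mathbb P\big(|V_i|\ge|w_i|\text{ for all }i\big)^{1/2}.$$
Here $A$ is a polynomial in finitely many Sobolev norms of $V$ and $\Phi$ and inverse moments of $\det\Gamma$. The polynomial depends only on $\mathbf k$ and the dimension of $V$.

By (5), the $\alpha$th coordinate of $\mathsf z_1$ is the sum of a centered Gaussian of variance $|\Omega_\alpha y|^2/12$ and a centered Gaussian quadratic form. That form has Hilbert–Schmidt norm at most $C$ and operator norm at most $C\varepsilon_\alpha$. Bernstein's inequality gives
$$\mathbb P(|\mathsf z_{1,\alpha}|\ge s)\le C\exp\Big(-\frac{cs^2}{1+|\Omega_\alpha y|^2+\varepsilon_\alpha s}\Big).$$
Together with the tail bound for $\mathsf g_1$, the case $\Phi=1$ proves the first estimate. For the second, $\partial_vq=-\sum_\alpha\partial_{z_\alpha}q_{\Phi_\alpha}$, where $\Phi_\alpha=\partial_v\mathsf z_{1,\alpha}$ is Gaussian with variance at most $1/12$. ∎

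**Lemma 3.** *Let $L,r\ge1$. If $|g|\le r$, $|\Omega_\alpha y|\le L\sigma_\alpha(r)$ and $|z_\alpha|\le Lr\sigma_\alpha(r)$ for all $\alpha$, then*
$$q(g,y,z)\ge\exp(-CL^4r^2).$$

*Proof.* Write $\sigma_\alpha=\sigma_\alpha(r)$. In this proof, build $\xi_j,\eta_j,\Sigma$ from the Brownian motion $(\sqrt2B_{t/2})_{t\le1}$. Let $\mathcal A$ be the $\sigma$-field generated by $B^E$, the $\xi_j$ and $(B_t)_{t\ge1/2}$. Given $\mathcal A$, the vector $\mathsf z_1$ is Gaussian with covariance $\Sigma/4$.

*Step 1: making the covariance large.* Take a $\frac14$-net, of size $n\le9^m$, in the unit sphere of the norm $\lambda\mapsto\|\Pi\Omega_\lambda\|$. For each point of the net choose a unit vector $v_j\in H$ at which this operator norm is attained. By (4),
$$\max_{j\le n}|\Pi\Omega_\lambda v_j|\ge\tfrac38\|\Omega_\lambda\|\qquad\text{for all }\lambda.$$
Consider the event that $\Sigma_n\ge c\,\mathrm{Id}$ and $|\xi_j-rv_j|_\omega^2\le2m$ for all $j\le n$. Shifting a symmetric set by a vector of length $r$ multiplies its Gaussian measure by at least $e^{-r^2/2}$. So by (6), this event has probability at least $e^{-Cr^2}$ if $c$ is small.

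On this event, $\langle\Sigma\lambda,\lambda\rangle^{1/2}$ is at least $c|\lambda|$ and also at least $cr\|\Omega_\lambda\|-C|\lambda|$. By (3) it follows that $\Sigma\ge c\operatorname{diag}(\sigma_\alpha^2)$. Let $\mathcal E$ be the intersection of this event with $\{|\mathsf g_{1/2}|\le C'r\}$. For large $C'$ we still have $\mathbb P(\mathcal E)\ge e^{-Cr^2}$.

*Step 2: locating the mean.* By continuity it suffices to treat almost every $(g,y)$. Let
$$\mathbb M=p_1^F(g)\,\mathbb P(\,\cdot\mid\mathsf g_1=g,\ B_1^Y=y).$$
Under $\mathbb M$, the vector $\mathsf z_1$ has density $q(g,y,\cdot)$. Since $(B^E,(\xi_j))$ is independent of $B_1^Y$,
$$\mathbb M(\mathcal E)=\mathbb E\big[1_{\mathcal E}\,p^F_{1/2}(\mathsf g_{1/2}^{-1}g)\big]\ge e^{-C_1r^2}.$$
Let $\mathcal B=\{z':|z'_\alpha|\le\Lambda L^2r\sigma_\alpha\text{ for all }\alpha\}$. If $z'_\alpha=s_\alpha Lr\sigma_\alpha$, then $I(g,y,z')\ge\frac{r^2}3\sum_\alpha(|s_\alpha|-1)_+$. So for a large constant $\Lambda$, Lemma 2 gives
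$$\mathbb M(\mathsf z_1\notin\mathcal B)\le C(Lr)^Ce^{-c(\Lambda L-1)r^2}\le\tfrac14e^{-C_1r^2}.$$
By Markov's inequality, the event $\mathcal E'=\mathcal E\cap\{\mathbb P(\mathsf z_1\in\mathcal B\mid\mathcal A)>\frac12\}$ has $\mathbb M(\mathcal E')\ge\frac12e^{-C_1r^2}$.

On $\mathcal E'$ the conditional Gaussian law of $\mathsf z_1$ has its mean in the convex set $\mathcal B$. The maximum of its density is at least $1/(2\operatorname{vol}\mathcal B)$, and its covariance is at least $c\operatorname{diag}(\sigma_\alpha^2)$. So its density is at least $\exp(-CL^4r^2)$ throughout $\mathcal B$. Integrating over $\mathcal E'$ with respect to $\mathbb M$ finishes the proof. ∎

## 4. The exchange lemma

Fix unit vectors $h_1,\dots,h_l\in E$ and put $D=\hat h_1\cdots\hat h_l$.

**Lemma 4.** *There are constants $\tau\in(0,1)$ and $C$, depending only on $N$ and $l$, and a Borel family of sets $\mathcal G(u)\subset\mathbb G$ with $\mu_{2-\tau}(\mathcal G(u))\ge\frac78$, such that for every $u\in\mathbb G$ and every Borel $f\ge0$,*
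$$\iint_{w_2\in\mathcal G(u)}f(w_1uw_2)\,|Dp_\tau(w_1)|\,p_{2-\tau}(w_2)\,dw_1dw_2\le C\iint f(w_1uw_2)\,p_1(w_1)\,p_1(w_2)\,dw_1dw_2.$$

*Proof.* We choose $\tau$ at the end. Until then, only the constants written $C_\tau$ depend on it.

*Step 1: coordinates.* Let $x_u\in H$ be the first layer of $u$. Let $Y_u$ be the span of the vectors $\Pi\Omega_\alpha x_u$, so that $\dim Y_u\le m$. Write
$$w_i=(g_i,y_i,z_i),\qquad y_i=a_i+b_i\in Y_u\oplus(Y\ominus Y_u),\qquad x_i=\bar g_i+y_i.$$
Define
$$\mathcal G(u)=\{w_2:\ |g_2|,\ |a_2|,\ |b_2|_\omega,\ |z_2|\le M\}.$$
These four quantities have uniformly bounded second moments under $\mu_t$ for $t\le2$. So we can fix $M\ge1$, independent of $u$ and $\tau$, with $\mu_{2-\tau}(\mathcal G(u))\ge\frac78$.

Put $b=b_1+b_2$ and $\zeta=z_1+z_2+\frac12\omega(x_1,x_2)$. The last coordinate of $w_1uw_2$ is $z_u+\zeta+\frac12\omega(x_u,x_2-x_1)$, and $\omega(x_u,b_i)=0$. Hence $w_1uw_2$ is a function of
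$$\Xi=(g_1,a_1,g_2,a_2,b,\zeta).$$
It suffices to compare the images under $\Xi$ of the two measures in the statement.

Let $(t_1,t_2)$ be $(\tau,2-\tau)$ or $(1,1)$. Under $\gamma_{t_1}(b_1)\gamma_{t_2}(b_2)$, the sum $b$ has density $\gamma_2$ in both cases. This is what removes the dimension. Moreover
$$b_1=\tfrac{t_1}2b+\beta,\qquad b_2=\tfrac{t_2}2b-\beta,$$
where $\beta$ is independent of $b$ and has density $\gamma_{t_1t_2/2}$. With respect to $dg_1\,da_1\,dg_2\,da_2\,\gamma_2(b)db\,d\zeta$, the two image measures therefore have densities
$$\Delta_0=\gamma_\tau(a_1)\gamma_{2-\tau}(a_2)\ \mathbb E_\beta\!\int|Dq_\tau(w_1)|\,q_{2-\tau}(w_2)\,1_{\mathcal G(u)}(w_2)\,dz_2,$$
$$\Delta_1=\gamma_1(a_1)\gamma_1(a_2)\ \mathbb E_\beta\!\int q(w_1)\,q(w_2)\,dz_2,$$
where $z_1=\zeta-z_2-\frac12\omega(x_1,x_2)$. Here we used that for $h\in E$ the field $\hat h=\hat h^F+\frac12\omega(h,y)\cdot\partial_z$ does not differentiate in $y$.

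We must show $\Delta_0\le C\Delta_1$. Fix $\Xi$. We may assume $|g_2|,|a_2|\le M$, since otherwise $\Delta_0=0$.

Let $\rho=\rho(\beta)\ge0$ be the least number such that, for all $\alpha$,
$$|\Omega_\alpha\beta|\le\sigma_\alpha(\rho),\qquad|\omega_\alpha(\beta,b)|\le\rho\,|\Omega_\alpha b|.$$
The function $|\Omega_\alpha\beta|$ is $\varepsilon_\alpha$-Lipschitz and has mean at most $1$. Gaussian concentration gives
$$\mathbb P(\rho>s)\le3m\,e^{-s^2/2t_1}.\tag{7}$$
Since $\omega(b_1,b_2)=\omega(\beta,b)$, we also have
$$|\omega_\alpha(x_1,x_2)|\le|\bar g_1+a_1|\,|\Omega_\alpha x_2|+|\Omega_\alpha b_1|\,|\bar g_2+a_2|+\rho\,|\Omega_\alpha b|.\tag{8}$$

*Step 2: upper bound for $\Delta_0$.* Suppose $w_2\in\mathcal G(u)$, and put
$$J=1+\rho+|a_1|+I(w_1)^{1/2}.$$
From $b=\frac2{2-\tau}(b_2+\beta)$ we get $|\Omega_\alpha b|\le C\sigma_\alpha(J)$. The same bound follows for $|\Omega_\alpha b_1|$ and $|\Omega_\alpha y_1|$. The inequality $I(w_1)\le J^2$ then gives $|g_1|\le J$ and $|z_{1,\alpha}|\le CJ\sigma_\alpha(J)$. By (8), $|\zeta_\alpha|\le CJ\sigma_\alpha(J)$.

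Thus there is a constant $L_0$, independent of $\tau$, such that the conditions
$$|g_1|,|a_1|\le r,\qquad|\Omega_\alpha b|\le L_0\sigma_\alpha(r),\qquad|\zeta_\alpha|\le L_0r\sigma_\alpha(r)\quad\text{for all }\alpha\tag{9}$$
hold with $r=J$. Let $R$ be the least $r\ge1$ satisfying (9). It depends only on $\Xi$, and $J\ge R$ wherever the integrand of $\Delta_0$ is nonzero.

Dilation by $\tau^{-1/2}$ multiplies $I$ by at least $1/\tau$. So Lemma 2 and scaling give
$$\gamma_\tau(a_1)\,|Dq_\tau(w_1)|\le C_\tau J^C\exp\big(-c_0(|a_1|^2+I(w_1))/\tau\big),$$
with $c_0\in(0,\frac14]$ independent of $\tau$. We have $|a_1|^2+I(w_1)\ge J^2/4-1-\rho^2$. On $\mathcal G(u)$ we have $q_{2-\tau}\le C$ and $|z_2|\le M$. Using (7), we obtain
$$\Delta_0\le C_\tau\,\mathbb E\big[e^{c_0\rho^2/\tau}\big]\,\sup_{r\ge R}r^Ce^{-c_0r^2/4\tau}\le C_\tau\,e^{-c_0R^2/8\tau}.$$

*Step 3: lower bound for $\Delta_1$.* Restrict to $|z_2|\le1$ and to the event $\{\rho\le C\}$, which has probability at least $\frac12$ by (7). By (9), the quantities $|\Omega_\alpha b_i|$, $|\Omega_\alpha y_i|$ and $|\Omega_\alpha x_2|$ are at most $C\sigma_\alpha(R)$. By (8) and (9), $|z_{1,\alpha}|\le CR\sigma_\alpha(R)$.

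Lemma 3 therefore applies to both $w_1$ and $w_2$, with $r=MR$ and $L=C$. Since $\dim Y_u\le m$, we also have $\gamma_1(a_1)\gamma_1(a_2)\ge ce^{-R^2/2}$. Hence
$$\Delta_1\ge e^{-C_2R^2},$$
with $C_2$ independent of $\tau$. Choosing $\tau=\min(\frac12,c_0/8C_2)$ gives $\Delta_0\le C\Delta_1$. ∎

Put $\kappa=\tau/(2-\tau)$, and for $s>0$ put $s'=(1+\kappa)s/2$. By dilation there are sets $\mathcal G_s(u)$ with $\mu_s(\mathcal G_s(u))\ge\frac78$ such that
$$\iint_{w_2\in\mathcal G_s(u)}f(w_1uw_2)\,|Dp_{\kappa s}(w_1)|\,dw_1\,\mu_s(dw_2)\le Cs^{-l/2}\iint f(w_1uw_2)\,\mu_{s'}(dw_1)\,\mu_{s'}(dw_2).\tag{10}$$
Taking $f=1$ shows that $\|Dp_{\kappa s}\|_{L^1}\le Cs^{-l/2}$.

## 5. Three gradient estimates

**Proposition 5.** *Let $G,H$ be as in Theorem A, and let $f:G\to[0,1]$ be Borel.*

*(a) For unit vectors $h_1,\dots,h_l\in H$,*
$$|\tilde h_1\cdots\tilde h_lP_tf|\le Ct^{-l/2}\,P_tf\,\big(\log(e/P_tf)\big)^{l/2}.$$

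*(b) For $t\ge s>0$,*
$$\big|\nabla P_t1_{\{P_sf\ge1/4\}}\big|\le C_*\,s^{-1/2}P_{t+s}f.$$

*(c) If $f$ is smooth with bounded gradient and $\theta\ge e$, then*
$$|\nabla P_tf|\le\theta\,P_t|\nabla f|+Ct^{-1/2}(\log\theta)^{-2}.$$

*The constants in (b) and (c) depend only on $N$.*

*Proof.* By left invariance it suffices to work at $o$. In (b) and (c) it suffices to bound the derivative in one unit direction $h$, and we take $l=1$. Composition with the homomorphism $\pi$ of Lemma 1 commutes with $P_t$ and $\nabla$. So we may assume that $G$ is a model group and that the given directions lie in $E$. We use the identities
$$\tilde h_1\cdots\tilde h_lP_tf(o)=(-1)^l\int f\,Dp_t,\qquad Dp_t=(Dp_{\kappa s})*\mu_{t-\kappa s}.\tag{11}$$

(a) Let $k\ge1$ be an integer and put $s=t/(k+\kappa)$. Let $W_1,\dots,W_k$ be independent with law $\mu_s$. By (11), the left side of (a) is at most
$$\int|Dp_{\kappa s}(w)|\ \mathbb Ef(wW_1\cdots W_k)\,dw.$$
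Call $j$ *good* if $W_j\in\mathcal G_s(W_1\cdots W_{j-1})$. Given the past, each $j$ is good with probability at least $\frac78$. So the event $\mathcal N$ that fewer than $k/2$ indices are good has probability at most $2^k8^{-k/2}=2^{-k/2}$.

Insert the inequality $1\le1_{\mathcal N}+\frac2k\sum_j1_{\{j\text{ good}\}}$ into the expectation. In the $j$th term, condition on the $W_i$ with $i\ne j$ and apply (10). That term is at most
$$Cs^{-l/2}\int f\,d\big(\mu_{s'}*\mu_{(j-1)s}*\mu_{s'}*\mu_{(k-j)s}\big)=Cs^{-l/2}P_tf(o).$$
The total is at most $C(k/t)^{l/2}\big(P_tf(o)+2^{-k/2}\big)$. Take $k=\lceil3\log(e/P_tf(o))\rceil$. (If $P_tf(o)=0$, then $f=0$ almost everywhere and there is nothing to prove.)

(b) Let $\varphi=1_{\{P_sf\ge1/4\}}$. Since $\mu_s(\mathcal G_s(u))\ge\frac78$ and $f\le1$,
$$\varphi(w_1u)\le8\int_{\mathcal G_s(u)}f(w_1uw_2)\,\mu_s(dw_2).$$
Integrate against $|Dp_{\kappa s}(w_1)|\,dw_1\,\mu_{t-\kappa s}(du)$ and apply (10). The total time on the right is $2s'+t-\kappa s=t+s$.

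(c) By dilation we may take $t=1$. We integrate by parts as in [DrM], with a cutoff. Choose the basis $(e_i)$ adapted to $E\oplus Y$. Computing the adjoint action gives
$$\hat h=\sum_\nu c_\nu(g)\,\tilde T_\nu+\sum_\alpha\omega_\alpha(h,y)\,\partial_{z_\alpha},$$
where $(T_\nu)$ is a basis of $\mathfrak f$ and the $c_\nu$ are polynomials with bounded coefficients. Each $\tilde T_\nu$ is a fixed linear combination of nonempty words in the fields $\tilde e_i$ with $e_i\in E$. By (3),
$$\partial_{z_\alpha}=\sum_{i,j}\omega_\alpha(e_i,e_j)\,[\tilde e_i,\tilde e_j]=2\sum_{i,j}\omega_\alpha(e_i,e_j)\,\tilde e_i\tilde e_j.$$
Let $\psi$ be a Schwartz function. In $\int\psi\,\hat hf$, move all but one derivative of each word off $f$. This gives
$$-\int f\,\hat h\psi=\int\langle V_\psi,\nabla f\rangle,\qquad V_\psi=V^E_\psi-2\sum_\alpha\Omega_\alpha\nabla\big(\omega_\alpha(h,y)\psi\big).$$
Here $V_\psi^E$ takes values in $E$, and consists of boundedly many derivatives of the functions $c_\nu\psi$ along $E$. The identity holds for test functions $f$, and extends to our $f$ by cutting off.

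For $w=(g,y,z)$ put $\langle w\rangle^2=1+\sum_i(g^i)^2+|y|_\omega^2+|z|^2$. Each moment of $\langle w\rangle$ under $\mu_1$ is uniformly bounded. For $R\ge1$ let $\chi=\chi_0(\langle w\rangle/R)$, where $\chi_0$ is a fixed smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Take $\psi=\chi p_1=\chi\gamma_1q$.

For a unit vector $v\in H$ we have $\tilde v=\tilde v_E^F+\partial_{v_Y}+\frac12\omega(x,v)\cdot\partial_z$, with $|\omega(x,v)|\le|x|_\omega$. The factor $\gamma_1(y)$ is differentiated only in the combination $\Omega_\alpha\nabla\gamma_1=-\gamma_1\Omega_\alpha y$. So Lemma 2 gives $|V_\psi|\le CR^C\gamma_1(y)$. Lemma 3 with $L=r=2R$ gives $q\ge e^{-CR^6}$ on the support of $\chi$. Hence
$$|V_\psi|\le e^{C_3R^6}p_1.$$

Part (a), applied to the indicators of $\{\pm Dp_t/p_t>\lambda\}$, gives
$$\mu_t\big(|Dp_t/p_t|>\lambda\big)\le2e\,\exp(-ct\lambda^{2/l}).\tag{12}$$
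In particular $\hat hp_1/p_1$ is uniformly bounded in $L^2(\mu_1)$. By the Cauchy–Schwarz and Markov inequalities,
$$\int\big|\hat h\big((1-\chi)p_1\big)\big|\le\int_{\langle w\rangle\ge R}\big(|\hat hp_1|+C\langle w\rangle^Cp_1\big)\le CR^{-12}.$$
Therefore $|\tilde hP_1f(o)|\le e^{C_3R^6}P_1|\nabla f|(o)+CR^{-12}$. This is (c) for $\theta\ge e^{C_3}$. For smaller $\theta$, (c) follows from (a). ∎

## 6. Proof of Theorem A

The tail bound (12) follows from Proposition 5(a) on $G$ itself. It gives $\|Dp_t/p_t\|_{L^p(\mu_t)}\le C(p/t)^{l/2}$. With (11) and Hölder's inequality, this proves (2).

We turn to (1). All constants now depend only on $N$.

**Step 1: large variance forces a large gradient.** Let $f:G\to[0,1]$ be smooth with bounded gradient. We have
$$P_t(f^2)-(P_tf)^2=\int_0^tP_{t-s}|\nabla P_sf|^2\,ds.$$
Bound one factor $|\nabla P_sf|$ by $Cs^{-1/2}$, using Proposition 5(a). Bound the other by Proposition 5(c), with $\theta=\theta_0(t/s)^{1/4}$. Integrating in $s$ gives
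$$P_t(f^2)-(P_tf)^2\le C\theta_0\sqrt t\,P_t|\nabla f|+C/\log\theta_0.$$
Choose $\theta_0$ so that the last term is at most $\frac1{16}$. Then at every point,
$$P_t(f^2)-(P_tf)^2\ge\tfrac18\quad\Longrightarrow\quad P_t|\nabla f|\ge ct^{-1/2}.\tag{13}$$

**Step 2: reduction to level sets.** By left invariance and by rescaling the inner product, it suffices to prove (1) at $o$ with $t=1$. First let $f\in C_c^\infty(G)$.

Fix a smooth nondecreasing function $\phi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
$$f_{\lambda,n}=\phi\big(n(f-\lambda)\big),\qquad\operatorname{Per}(\lambda)=\liminf_n\int|\nabla f_{\lambda,n}|\,d\mu_1.$$
Then $f_{\lambda,n}\to1_{\{f>\lambda\}}$ pointwise. By Fatou's lemma, $\int\operatorname{Per}(\lambda)\,d\lambda\le P_1|\nabla f|(o)$.

Fix $\lambda$. Let $A$ be $\{f>\lambda\}$ or its complement, chosen so that $a=\mu_1(A)\le\frac12$. We will prove the Gaussian isoperimetric inequality
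$$\operatorname{Per}(\lambda)\ge c\,a\sqrt{\log(1/a)}.\tag{14}$$
By Proposition 5(a), this gives $|\nabla P_11_{\{f>\lambda\}}|(o)\le C\operatorname{Per}(\lambda)$. Integrating over $\lambda$ then proves (1) for $f$.

**Step 3: a stopping time.** We may assume $a>0$. Let $X_t$ be the Brownian motion on $G$ started at $o$. The continuous martingale
$$M_t=P_{1-t}1_A(X_t),\qquad0\le t\le1,$$
starts at $a$, is positive for $t<1$, and ends in $\{0,1\}$. Let $T$ be the first time at which $M_t=\frac12$, with $T=1$ if there is none. Optional stopping gives $\mathbb P(T<1)=2a$.

On $\{T<1\}$, the quantity $\big(P_{1-T}(f_{\lambda,n}^2)-(P_{1-T}f_{\lambda,n})^2\big)(X_T)$ tends to $\frac14$ as $n\to\infty$. The strong Markov property, Fatou's lemma and (13) give
$$\operatorname{Per}(\lambda)\ge c\,\mathbb E\big[(1-T)^{-1/2};\ T<1\big].\tag{15}$$
Put $r^2=\log(1/a)$ and $s=512C_*^2/r^2$. If $r$ is below a fixed constant, (15) already gives (14). So we may assume $r^2\ge8$ and $s\le\frac14$. It now suffices to prove
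$$\mathbb P(T\le1-2s)\le a.\tag{16}$$
Indeed, then $\mathbb P(1-2s<T<1)\ge a$, and (15) gives $\operatorname{Per}(\lambda)\ge ca(2s)^{-1/2}$, which is (14).

**Step 4: proof of (16).** Let $\varphi=1_{\{P_s1_A\ge1/4\}}$ and consider the martingale
$$U_t=P_{1-s-t}\varphi(X_t),\qquad0\le t\le1-2s.$$
Since $P_s1_A-\frac14\le\varphi\le4P_s1_A$, we have $M_t-\frac14\le U_t\le4M_t$. Proposition 5(b) gives
$$d\langle U\rangle_t\le C_*^2s^{-1}M_t^2\,dt.$$
Put $\delta=\frac1{32}$, $Q=U+\delta M$ and $S=T\wedge(1-2s)$. Let
$$\Theta(x)=x\log(x/Q_0)-x+Q_0\ge0.$$
The martingales $M$ and $Q$ are positive and bounded on $[0,S]$. By Itô's formula,
$$\mathbb E\int_0^S\frac{d\langle M\rangle}M=2\big(\mathbb E[M_S\log M_S]-a\log a\big)\le2ar^2.$$
Using Itô's formula again, together with $Q\ge\delta M$ and $\mathbb EM_t=a$, we get
$$\mathbb E\,\Theta(Q_S)=\frac12\,\mathbb E\int_0^S\frac{d\langle Q\rangle}Q\le\mathbb E\int_0^S\frac{d\langle U\rangle+\delta^2d\langle M\rangle}{\delta M}\le\frac{C_*^2a}{\delta s}+2\delta ar^2=\frac{ar^2}8.$$
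On the other hand $Q_0\le5a$, and $Q_S\ge\frac14$ on $\{T\le1-2s\}$. On that event,
$$\Theta(Q_S)\ge\tfrac14\big(r^2-\log20-1\big)\ge r^2/8.$$
This proves (16), and hence (1) for $f\in C_c^\infty(G)$.

For bounded smooth $f$, apply this to $\chi_nf$, where $\chi_n\in C_c^\infty(G)$ takes values in $[0,1]$, $\chi_n\to1$ and $\|\nabla\chi_n\|_\infty\to0$. Pass to the limit using (11). ∎

## 7. Proof of Theorem B

### Finite-dimensional consequences of (1)

These deductions are standard [BBBC, BGM, W], and we include them to track the constants. Let $f$ be a positive constant plus a nonnegative test function. By (1) and Cauchy–Schwarz,
$$\frac{|\nabla P_sf|^2}{P_sf}\le K^2P_s\frac{|\nabla f|^2}f,$$
and the same holds with $P_{t-s}f$ in place of $f$. Apply this in both directions in the identity
$$\operatorname{Ent}_{P_t}(f):=P_t(f\log f)-P_tf\log P_tf=\frac12\int_0^tP_s\frac{|\nabla P_{t-s}f|^2}{P_{t-s}f}\,ds.$$
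The result is
$$\frac t{2K^2}\,\frac{|\nabla P_tf|^2}{P_tf}\le\operatorname{Ent}_{P_t}(f)\le\frac{K^2t}2\,P_t\frac{|\nabla f|^2}f.\tag{17}$$
The right inequality is the logarithmic Sobolev inequality.

Let $(u_s)_{0\le s\le1}$ be a horizontal curve from $u$ to $o$ of constant speed $\ell$. Let $1<p<\infty$, and put $\beta=1+(p'-1)s$ and $k_s=\beta^{-1}|\nabla\log P_t(f^\beta)|(u_s)$. The left inequality in (17) gives
$$\frac d{ds}\Big(\frac1\beta\log P_t(f^\beta)(u_s)\Big)\ge\frac{(p'-1)t}{2K^2}k_s^2-\ell k_s\ge-\frac{(p-1)K^2\ell^2}{2t}.$$
Integrating and approximating, we obtain for bounded continuous $f\ge0$
$$P_tf(u)\le\|f\|_{L^{p'}(\mu_t)}\exp\big((p-1)K^2\ell^2/2t\big).\tag{18}$$

### The infinite-dimensional measure

We recall the construction from [DG, M1]. Let $(e_i)$ be an orthonormal basis of $H$, and put $H_n=\operatorname{span}(e_1,\dots,e_n)$. Let $B^n$ be the $n$th partial sum of the expansion of $B$ in this basis. The space $H_n$ generates a finite-dimensional subgroup $G_n\subset H_n+\mathfrak v$, whose commutator has dimension at most $N$. Let $X^n$ be the Brownian motion on $G_n$ driven by $B^n$. Then $X_t^n$ converges in every $L^p$, and $\mu_t$ is the law of the limit.

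Here is a proof of the convergence. By the Chen–Strichartz formula, $X_t^n-B_t^n$ is a finite sum of iterated Stratonovich integrals of fixed bounded multilinear maps $\mathfrak g^k\to\mathfrak v$. In Itô form, the kernels are these maps with some pairs of arguments traced over $H_n$.

Let $Z_j$ be independent copies of $B_1$, with partial sums $Z_j^n$. Tracing a pair of arguments means inserting $(Z_j^n,Z_j^n)$ and taking the expectation. The Hilbert–Schmidt norm of a multilinear map is the $L^2$ norm of its value on distinct $Z_j$. Since $Z_j^n\to Z_j$ in every $L^p$, the kernels converge in Hilbert–Schmidt norm. The Itô isometry and hypercontractivity finish the argument.

Consequently $\mathbb Ef(X_t^n)\to\int f\,d\mu_t$ for every continuous $f$ of polynomial growth. Also, $\mu_t$ is invariant under inversion, because each approximating law is. By cutting off, (1), (2) and the logarithmic Sobolev inequality on $G_n$ apply to restrictions of functions in $\mathcal F$.

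### Passing to the limit

*Part 1.* For $h\in H_k$ and $n\ge k$, inequality (1) on $G_n$ gives
$$|\mathbb E\,\hat hf(X_t^n)|\le K|h|\,\mathbb E|\nabla f|(X_t^n).$$
Let $n\to\infty$, use the density of $\bigcup_kH_k$ in $H$, and replace $f$ by its left translates. This proves (1). The logarithmic Sobolev inequality passes to the limit in the same way.

*Part 2.* Let $u=h_1\cdots h_k$ with $h_i\in H$. Projecting each $h_i$ to $H_n$ gives elements $u_n\in G_n$ with $u_n\to u$. Each $u_n$ is joined to $o$ in $G_n$ by a horizontal curve of length at most $\sum|h_i|$. So (18) passes to the limit, and then holds with $\ell=d(u)$.

By duality, the left translate of $\mu_t$ by $u$ has a density with the stated $L^p$ bound. Applying this to $u^{-1}$ gives equivalence. Inversion gives the result for right translates.

The image of $\mu_t$ in the abelian group $\mathfrak g/\mathfrak v$ is Gaussian, and its Cameron–Martin space is the image of $H$. If $u\notin H+\mathfrak v$, singularity follows from the classical Cameron–Martin theorem.

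*Part 3.* Let $\nu$ be a probability measure on $\mathfrak v$ with a positive density. By part 2, $\mu_t$ is equivalent to $\mu_t*\nu$. For each $u$, the map $v\mapsto uv$ is a diffeomorphism of $\mathfrak v$ onto $u+\mathfrak v$. So a Borel set is $\mu_t*\nu$-null exactly when its intersection with $u+\mathfrak v$ is Lebesgue-null for $\mu_t$-almost every $u$. The $W$-marginal of $\mu_t$ is the law of the $W$-component of $B_t$, so this is the assertion.

*Part 4.* On $G_n$ we have $\mathbb E\,\hat h_1\cdots\hat h_lf(X_t^n)=\tilde h_l\cdots\tilde h_1P_tf(o)$. So in the limit, (2) gives for $h_i\in H$
$$\Big|\int\hat h_1\cdots\hat h_lf\,d\mu_t\Big|\le C_{N,l}\,(p/t)^{l/2}\prod_i|h_i|\ \|f\|_{L^{p'}(\mu_t)}.$$
Since $\mathcal F$ is dense in $L^{p'}(\mu_t)$, duality provides $\Psi$. By uniqueness, $\Psi$ does not depend on $p$.

For $h\in\mathfrak h$, the field $\hat h$ is a finite linear combination of products of fields $\hat k$ with $k\in H$. This gives the general case. Inversion gives the statement for left-invariant fields. ∎

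## 8. Proof of Proposition C

Consider the group with coordinates $x_a$ $(a\ge0)$, $y_j$ $(j\ge1)$ and $w_{aj}$, and product
$$(x,y,w)(x',y',w')=\big(x+x',\ y+y',\ (w_{aj}+w'_{aj}+x_ay'_j)_{a,j}\big).$$
With the squared norm $\sum2^{-a}x_a^2+\sum2^{-j}y_j^2+\sum2^{-a-j}w_{aj}^2$, it is a step-two Hilbert Lie group. Let $H$ be the unweighted $\ell^2$ space of the $(x,y)$ directions. It generates a dense subalgebra. The measure $\mu_1$ is the law of
$$x_a=B_1^a,\qquad y_j=W_1^j,\qquad w_{aj}=\int_0^1B^a\,dW^j,$$
where the $B^a$ and $W^j$ are independent real Brownian motions. Left translation by $s$ in the $x_0$ direction replaces $B^0$ by $B^0+s$ in these formulas.

(a) Keep only $a=0$ and $j\le N$, so that the commutator has dimension $N$. The horizontal fields are $\partial_{x_0}$ and $\partial_{y_j}+x_0\partial_{w_{0j}}$. Let $f=\frac1N\sum_jy_jw_{0j}$. Then $P_1f(s,0,0)=s$, so $|\nabla P_1f|(o)\ge1$. On the other hand,
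$$P_1|\nabla f|^2(o)=\frac1N\,\mathbb E\int_0^1(B_t^0+B_1^0)^2\,dt=\frac5{2N}.$$
Since $f\in\mathcal F$, inequality (1) forces $K_N\ge\sqrt{2N/5}$.

(b) We compare $s=0$ with $s=1$. Put $b^0=B^0+s$, and $b^a=B^a$ for $a\ge1$. By the law of large numbers, almost surely
$$\frac1n\sum_{j\le n}w_{aj}w_{a'j}\to\langle b^a,b^{a'}\rangle_{L^2[0,1]},\qquad\frac1n\sum_{a=1}^nb^a\otimes b^a\to\mathcal C.$$
Here $\mathcal C$ is the covariance operator of Brownian motion, and the second limit is in Hilbert–Schmidt norm. So the numbers $\langle b^0,\mathcal C^kb^0\rangle$, $k\ge0$, are measurable functions of $(w_{aj})$, given by the same formulas for both values of $s$.

The operator $\mathcal C$ has simple eigenvalues $\kappa_i=((i-\frac12)\pi)^{-2}$, with eigenfunctions $\varphi_i(t)=\sqrt2\sin((i-\frac12)\pi t)$. The numbers above are the moments of the compactly supported measure $\sum_i\langle b^0,\varphi_i\rangle^2\delta_{\kappa_i}$. They therefore determine each $\langle b^0,\varphi_i\rangle^2$.

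The variables $\langle B^0,\varphi_i\rangle/\sqrt{\kappa_i}$ are independent standard Gaussians, and $\langle1,\varphi_i\rangle=\sqrt{2\kappa_i}$. Hence, almost surely,
$$\frac1n\sum_{i\le n}\frac{\langle b^0,\varphi_i\rangle^2}{\kappa_i}\to1+2s^2.$$
This limit is $1$ under $\mu_1$ and $3$ under its translate, so the two measures are mutually singular. ∎
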